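\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ee}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\supp}{supp}

\begin{document}

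\title[A short proof of the local limit theorem for norms]
{A short proof of the local limit theorem for norms of products of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grama, Quint and Xiao showed that the logarithm of any norm of a strongly
irreducible product of random matrices obeys a local limit theorem, even in the
absence of proximality. We derive their theorem from Le Page's Berry--Esseen
bound by a maximum principle, and we prove the required non-arithmeticity
directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Notation and background}

Consider a real vector space $V$ of finite dimension and a norm $\|\cdot\|$ on
$\End(V)$, which need not be submultiplicative. Let $g_1,g_2,\ldots$ be
independent random elements of $\GL(V)$ with a common law $\mu$, and put
\[
G_n=g_n\cdots g_1,\qquad G_0=\Id .
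\]
We write $\Gamma_\mu$ for the smallest closed subsemigroup of $\GL(V)$ containing
$\supp\mu$. A semigroup of linear maps is \emph{strongly irreducible} if it
preserves no finite union of non-zero proper subspaces. An endomorphism is
\emph{proximal} if it has an algebraically simple eigenvalue whose modulus
exceeds that of all the others.

The law $\mu$ has a \emph{finite exponential moment} if
$\EE\max\{\|g_1\|,\|g_1^{-1}\|\}^\alpha<\infty$ for some $\alpha>0$. In that case
$\frac1n\log\|G_n\|$ tends almost surely to a constant $\lambda_\mu$, the first
Lyapunov exponent \cite{FK60}. The asymptotic variance is
\begin{equation}\label{variance}
\upsilon_\mu^2=\lim_{n\to\infty}\frac1n\,
\EE\big[(\log\|G_n\|-n\lambda_\mu)^2\big].
\end{equation}
Under the hypotheses below this limit exists and is positive; we recover this
known fact in Proposition \ref{Prop-BE}.

Our purpose is to give a short proof of the main theorem of \cite{GQXa}.

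\begin{theorem}[Grama--Quint--Xiao]\label{Thm-main}
Suppose that $\mu$ has a finite exponential moment, that $\Gamma_\mu$ is strongly
irreducible, and that no compact subgroup of $\PGL(V)$ contains the image of
$\Gamma_\mu$. Then, whatever the norm $\|\cdot\|$ on $\End(V)$ and the real
numbers $a<b$,
\[
\upsilon_\mu\sqrt{2\pi n}\;
\PP\big(\log\|G_n\|-n\lambda_\mu\in[a,b]\big)
\xrightarrow[n\to\infty]{}b-a .
\]
\end{theorem}

\begin{remark}
For semigroups containing a proximal element, the theorem goes back to Le Page
\cite{LP82}, who needed a non-arithmeticity hypothesis. That hypothesis was later
removed with the help of Benoist's work \cite{Be00}; see \cite{Gui08,BQ16b}.
Without proximality, a general norm is sensitive to an additional compact group.
In \cite{GQXa} this group is handled by harmonic analysis and by spectral gaps on
vector bundles over a flag variety. The necessary non-arithmeticity is supplied
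by the companion paper \cite{GQXb}.
\end{remark}

\begin{remark}
Besides elementary facts on linear groups, we quote two classical theorems:
Mostow's theorem on self-adjoint groups (Theorem \ref{Thm-Mostow}) and Le Page's
Berry--Esseen bound for the Euclidean norm of a vector in the proximal case
(Theorem \ref{Thm-LePage}). The error term in the latter has the same order as
the probability in Theorem \ref{Thm-main}, so it carries no information on
arithmeticity. We assume no local limit theorem, not even in the proximal case,
and no non-arithmeticity theorem.
\end{remark}

\begin{remark}\label{Rem-moments}
The proof gives an estimate that is uniform over all translates of the interval
(Theorem \ref{Thm-general}). It also applies under weaker moment conditions,
since outside Theorem \ref{Thm-LePage} it only uses a first moment of
$\log\max\{\|g_1\|,\|g_1^{-1}\|\}$. The convergence of the variance in Theorem
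\ref{Thm-LePage} needs a second moment of this variable, by the martingale
decomposition of \cite[Proposition 4.9]{BQ16a}. The Berry--Esseen bound holds
under a fourth moment \cite[Theorem 2.2]{CDMP23} and, according to the preprint
\cite[Theorem 2.1]{CSXZ26}, under a third moment. Either condition may therefore
replace the exponential moment in Theorem \ref{Thm-main}.
\end{remark}

\subsection{Sketch of the proof}

Normalize $\lambda_\mu=0$. By a Berry--Esseen bound, the measures
$\upsilon_\mu\sqrt{2\pi n}\,\PP(\log\|G_n\|\in\cdot\,)$ are locally bounded, and
their vague limit points give mass $T+O(1)$ to an interval of length $T$. Hence
it is enough to show that these limit points are invariant under translations.
In terms of the functions
\[
F_n(B)=\sqrt n\,\EE f(\log\|G_nB\|),\qquad f\in C_c(\R),
\]
of a matrix $B$, we must show that $F_n(sB)-F_n(B)\to0$ for each $s>0$. Scalars
commute with the walk, so this is a statement of Choquet--Deny type. Its proof
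does not require knowing how $G_n/\|G_n\|$ is distributed, and this is why no
analysis on the compact group is needed.

Section \ref{Sec-semigroups} recalls, with proofs, the standard facts on elements
of minimal rank and on the associated proximal representation; compare
\cite{BL85,BQ16a,BQ16b}.

In Section \ref{Sec-nonarith}, we find words of equal length in $\supp\mu$ which
are almost proportional, with any prescribed ratio. We use cross ratios close to
the identity, an idea taken from the proofs of non-arithmeticity in
\cite{Be00,BQ16b,GQXb}; see also \cite{GR07}. Since only the positive scalars
have to be reached, one transposition replaces the structure theory of reductive
groups.

In Section \ref{Sec-BE}, we transfer Le Page's bound to $\log\|G_nB\|$. Such
bounds for matrix norms appear, in the proximal case, in \cite{CDMP23,CSXZ26}. We
then deduce from this bound alone that the functions $F_n$ are bounded and
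asymptotically equicontinuous.

Section \ref{Sec-LLT} concludes with the maximum principle. This is the argument
of Choquet and Deny \cite{CD60}, which was brought to the renewal theory of random
matrices by Kesten \cite{Ke74}; see also \cite{Me13,GL16}.

\section{Strongly irreducible semigroups}\label{Sec-semigroups}

\subsection{Setting}

The hypotheses of Theorem \ref{Thm-main} are in force from now on. They are not
affected by replacing $g_i$ with $e^{-\lambda_\mu}g_i$, so we assume that
$\lambda_\mu=0$. Set
\[
\Gamma_j=(\supp\mu)^j,\qquad \Gamma_0=\{\Id\},\qquad
\Gamma=\bigcup_{j\geq0}\Gamma_j ,
\]
and let $\cS$ be the closure of $\R_+^*\Gamma$ in $\End(V)$. This is a semigroup,
stable under positive scalars. Almost surely $G_j\in\Gamma_j$, and $G_j$ falls
with positive probability in any neighborhood of a given point of $\Gamma_j$.

Strong irreducibility will be used in the following form:
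\begin{equation}\label{orbit}
\text{if $v\neq0$, no finite union of proper subspaces of $V$ contains $\Gamma v$.}
\end{equation}
Indeed, let $X$ be such a union containing $\Gamma v$. By Noetherianity,
$\bigcap_{g\in\Gamma}g^{-1}X$ is again a finite union of proper subspaces. It
contains $v$ and is $\Gamma_\mu$-invariant, which is impossible. In particular,
\begin{equation}\label{nonzero}
\text{if $A,B\in\End(V)$ are non-zero, then $AgB\neq0$ for some $g\in\Gamma$.}
\end{equation}

\begin{theorem}[Mostow \cite{Mo55}; see also {\cite[Theorem 1.9]{BH62}}]
\label{Thm-Mostow}
A Zariski closed subgroup of $\GL(V)$ which acts irreducibly on $V$ is stable
under the transposition $g\mapsto g^\top$ defined by a suitable scalar product on
$V$.
\end{theorem}

The Zariski closure in $\GL(V)$ of the semigroup $\R_+^*\Gamma$ is a group. We
apply the theorem to it and fix the resulting scalar product. Thus,
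\begin{equation}\label{transpose}
\text{a polynomial on $\End(V)$ which vanishes on $\cS$ also vanishes on $\cS^\top$.}
\end{equation}
Euclidean norms and the associated operator norms are denoted by $|\cdot|$.

\subsection{Elements of minimal rank}

Let $r$ be the least rank of a non-zero element of $\cS$. If $\varpi$ is a
projection with range $E$, we identify $\varpi\End(V)\varpi$ with $\End(E)$, so
that $\varpi$ corresponds to the identity $1_E$.

\begin{lemma}\label{Lem-rank}
We have $r<\dim V$, and $\cS$ contains a projection $\varpi$ of rank $r$. If $E$
is its range, then $L=\varpi\cS\varpi\setminus\{0\}$ is a closed subgroup of
$\GL(E)$, equal to $\R_+^*M$ for a compact subgroup $M$.
\end{lemma}

\begin{proof}
Take $A_0\in\cS$ of rank $r$ and $g\in\Gamma$ with $A_0gA_0\neq0$, and put
$A=A_0g$. Then $A^2\neq0$, so $A^2$ has rank $r$. Hence $V=E\oplus\ker A$, where
$E=AV$. Let $\varpi$ be the projection onto $E$ along $\ker A$, and let
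\[
L=\{h\in\cS\setminus\{0\}:h=\varpi h\varpi\}.
\]
This set contains $A$. By minimality of $r$, its elements are invertible on $E$,
so it is a closed subsemigroup of $\GL(E)$. As $\{h\in L:|h|=1\}$ is compact,
there is $c>0$ such that $|\det_Eh|\geq c|h|^r$ on $L$. Therefore
$M=\{h\in L:|\det_Eh|=1\}$ is a non-empty compact subsemigroup of $\GL(E)$, hence
a group. It follows that $\varpi\in\cS$ and
$\varpi\cS\varpi\setminus\{0\}=L=\R_+^*M$. If $E=V$, then
$\Gamma_\mu\subset\R_+^*M$, contrary to our hypothesis.
\end{proof}

We fix $\varpi$, and write $[A]=\varpi A\varpi\in\End(E)$ for $A\in\End(V)$. When
$A\in\cS$, the endomorphism $[A]$ is either zero or invertible. We also fix
$t_k>0$ and $\gamma_k\in\Gamma$ with $t_k\gamma_k\to\varpi$.

\subsection{A proximal representation}

Let $e$ span the line $\wedge^rE$, and let $W\subset\wedge^rV$ be spanned by the
vectors $(\wedge^rg)e$, $g\in\Gamma$. For $A\in\cS$, the map $\wedge^rA$
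preserves $W$; we call $\rho(A)$ its restriction. Note that $\rho(\varpi)$ is a
projection onto $\R e$, and that $\rho(\varpi A)e=(\det_E[A])\,e$. The next lemma
is a version of \cite[Lemma 4.13]{BQ16a}.

\begin{lemma}\label{Lem-proximal}
We have $\dim W\geq2$, and $\rho(\Gamma)$ is strongly irreducible and contains a
proximal element. Moreover, there is $c>0$ such that
\begin{equation}\label{comparison}
c|A|^r\leq|\rho(A)|\leq|A|^r\qquad\text{for all }A\in\cS .
\end{equation}
\end{lemma}

\begin{proof}
The subspace $E$ is not invariant, so $\dim W\geq2$. Proximality is an open
condition and $\rho(\varpi)$ is proximal, so $\rho(\gamma_k)$ is proximal for
large $k$. If $A\in\cS$ is non-zero, \eqref{nonzero} gives $a,b\in\Gamma$ with
$[aAb]\neq0$. Then $\det_E[aAb]\neq0$, hence $\rho(A)\neq0$. Compactness and
homogeneity yield \eqref{comparison}.

Let $W'\subset W$ be an invariant subspace. By \eqref{transpose}, it is invariant
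under $(\wedge^rg)^\top$ for $g\in\Gamma$, so its orthogonal complement $W''$ in
$W$ is invariant too. The projection $\rho(\varpi)$ preserves $W'$ and $W''$, so
one of them contains $e$ and thus equals $W$. This proves irreducibility.

Suppose that $\rho(\Gamma)$ is not strongly irreducible. Then some non-zero proper
subspace of $W$ has a finite orbit $\{W_1,\ldots,W_q\}$ under the group generated
by $\rho(\Gamma)$. Choose it of minimal dimension, so that $W_i\cap W_j=\{0\}$
for $i\neq j$. By irreducibility, the $W_i$ span $W$ and $q\geq2$. Since
$\varpi=\lim(t_k\gamma_k)^{q!}$, the projection $\rho(\varpi)$ preserves each
$W_i$. Hence one of them, say $W_1$, contains $e$, and the others lie in
$\ker\rho(\varpi)$. Take $a\in\Gamma$ with $\rho(a)W_1\neq W_1$. For each
$g\in\Gamma$, one of $\rho(g)W_1$ and $\rho(ag)W_1$ differs from $W_1$, so
$[g]=0$ or $[ag]=0$. Thus $\Gamma E\subset\ker\varpi\cup\ker(\varpi a)$, which
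contradicts \eqref{orbit}.
\end{proof}

\section{Non-arithmeticity}\label{Sec-nonarith}

This section is devoted to the following statement.

\begin{proposition}\label{Prop-words}
Let $B\in\End(V)\setminus\{0\}$, $s>0$, $\delta>0$ and $N\geq1$. There exist
$j\geq0$ and $a_0,\ldots,a_{N-1}\in\Gamma_j$ such that
\[
|a_iB-s^ia_0B|<\delta\,|s^ia_0B|\qquad\text{for }0\leq i<N .
\]
\end{proposition}

\subsection{Cross ratios}

Write $A\sim A'$ if $(A,A')$ lies in the closure in $\End(V)^2$ of the semigroup
\[
\{(tg,tg'):t>0,\ j\geq0,\ g,g'\in\Gamma_j\}.
\]
This relation on $\cS$ is closed, reflexive and symmetric, and two relations can
be multiplied term by term. Set
\[
H=\{h\in L:\varpi\sim h\}.
\]

\begin{lemma}\label{Lem-cross}
The set $H$ is a closed subgroup of $\GL(E)$. If $a,b\in\cS$ and $[a]$, $[b]$,
$[ab]$ are non-zero, then $[a]^{-1}[ab][b]^{-1}\in H$.
\end{lemma}

\begin{proof}
Clearly $H$ is closed, contains $\varpi$ and is stable under products. If
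$h\in H$, multiplying $h\sim\varpi$ by $h^{-1}\sim h^{-1}$ gives $h^{-1}\in H$.

Permuting the factors of a word does not change its length. Approximating each of
$\varpi$, $a$, $b$ by elements of $\R_+^*\Gamma$, we get
\[
[a][b]=\varpi\,a\,\varpi\,b\,\varpi\ \sim\ \varpi\,a\,b\,\varpi\,\varpi=[ab].
\]
It remains to multiply by $[a]^{-1}\in L$ on the left and by $[b]^{-1}\in L$ on
the right.
\end{proof}

\begin{lemma}\label{Lem-scalars}
The group $H$ contains all positive scalars.
\end{lemma}

\begin{proof}
Being closed, $H$ is a submanifold of $\GL(E)$. We must show that its Lie algebra
$\fh\subset\End(E)$ contains $1_E$. Let $\iota:E\to V$ be the inclusion, and
regard $\varpi$ as a map $V\to E$.

\smallskip
\emph{Step 1: a tangent direction at $E$.}
By \eqref{orbit}, there is $b\in\Gamma$ with $bE\not\subset E\cup\ker\varpi$.
Then $bE\neq E$, and $\varpi bE=E$ because $[b]\neq0$. So the subspaces
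$\gamma_kE$ and $\gamma_kbE$ are distinct, and both tend to $E$. Choose
$b_k\in\{\gamma_k,\gamma_kb\}$ with $b_kE\neq E$. For large $k$, the subspace
$b_kE$ is a graph over $E$, that is,
\[
b_k\iota=(\iota+u_k)c_k ,
\]
where $c_k\in\GL(E)$ and $u_k:E\to V$ is a non-zero linear map with values in
$E^\perp$. Moreover $u_k\to0$. After extraction, $u_k/|u_k|$ converges to a
non-zero map $u$ with values in $E^\perp$.

\smallskip
\emph{Step 2: differentiating the cross ratio.}
Fix $a\in\cS$ with $[a]\neq0$. We have
\[
[b_k]=(1_E+\varpi u_k)c_k,\qquad
[a]^{-1}[ab_k]=(1_E+[a]^{-1}\varpi au_k)c_k ,
\]
and both are invertible for large $k$. By Lemma \ref{Lem-cross},
\[
h_k=(1_E+[a]^{-1}\varpi au_k)(1_E+\varpi u_k)^{-1}\in H .
\]
The limit of $(h_k-1_E)/|u_k|$ is tangent to $H$ at the identity, so
\begin{equation}\label{tangent}
[a]^{-1}\varpi au-\varpi u\in\fh .
\end{equation}

\emph{Step 3: transposing.}
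Multiplied by $(\det_E[a])^2$, the left-hand side of \eqref{tangent} becomes a
polynomial in $a\in\End(V)$ which vanishes when $[a]$ is singular. This
polynomial maps $\cS$ into the linear subspace $\fh$. By \eqref{transpose}, it
also maps $\cS^\top$ into $\fh$. Hence \eqref{tangent} holds for every
$a\in\cS^\top$ such that $[a]$ is invertible.

Take $a=(b_k\varpi)^\top$. Since $\ker(\varpi\varpi^\top)=E^\perp$, the map
$\varpi a=\varpi\varpi^\top b_k^\top:V\to E$ has kernel $(b_kE)^\perp$. So does
$(\iota+u_k)^\top:V\to E$. Therefore $\varpi a=c\,(\iota+u_k)^\top$ for some
$c\in\GL(E)$. As $u_k^\top\iota=0$ and $\iota^\top u=0$, we get $[a]=c$ and
$\varpi au=c\,u_k^\top u$. Now \eqref{tangent} reads
\[
u_k^\top u-\varpi u\in\fh .
\]
Letting $k\to\infty$ gives $\varpi u\in\fh$, whence $u_k^\top u\in\fh$. Dividing
by $|u_k|$ and letting $k\to\infty$ again, we obtain $u^\top u\in\fh$.

The endomorphism $u^\top u$ of $E$ is symmetric, non-negative and non-zero. Its
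exponential lies in $H\subset\R_+^*M$, so all the eigenvalues of this exponential
have the same modulus. Hence $u^\top u$ is a positive multiple of $1_E$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop-words}}

By Lemma \ref{Lem-scalars}, $\varpi\sim s\varpi$. So there are $\tau_k>0$ and
$\alpha_k,\beta_k\in\Gamma_{j_k}$ with $\tau_k\alpha_k\to\varpi$ and
$\tau_k\beta_k\to s\varpi$. Choose $b\in\Gamma$ with $\varpi bB\neq0$. For fixed
$k$, the elements $a_{i,k}=\beta_k^i\alpha_k^{N-i}b$, $0\leq i<N$, belong to one
and the same $\Gamma_j$. Since
\[
\tau_k^Na_{i,k}B\xrightarrow[k\to\infty]{}s^i\varpi bB\neq0 ,
\]
we may take $a_i=a_{i,k}$ with $k$ large. \qed

\section{Berry--Esseen bounds and equicontinuity}\label{Sec-BE}

Let $\Phi$ be the standard normal distribution function. The letter $C$ denotes
constants which may change from line to line and which never depend on the time
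$n$ or on the matrix $B$.

\subsection{Berry--Esseen bounds}

\begin{theorem}[Le Page \cite{LP82}; see also {\cite[Chapter V, Theorem 5.1]{BL85}}]
\label{Thm-LePage}
Let $W$ be a Euclidean space of dimension at least $2$, and let $h_1,h_2,\ldots$
be i.i.d.\ in $\GL(W)$, with a finite exponential moment and first Lyapunov
exponent $\lambda$. Suppose that the support of their law generates a strongly
irreducible semigroup containing a proximal element. Then there are $\sigma>0$
and $C>0$ such that, for every unit vector $w\in W$, the variables
$Y_n(w)=\log|h_n\cdots h_1w|-n\lambda$ satisfy
$\frac1n\EE\,Y_n(w)^2\to\sigma^2$ and
\[
\sup_{x\in\R}\Big|\PP(Y_n(w)\leq x)-\Phi\Big(\frac{x}{\sigma\sqrt n}\Big)\Big|
\leq\frac C{\sqrt n}\qquad\text{for all }n\geq1 .
\]
\end{theorem}

By Lemma \ref{Lem-proximal}, this applies to $h_i=\rho(g_i)$, with $\lambda=0$.
We keep the notation $\sigma$ and $Y_n(w)$ for this choice.

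\begin{proposition}\label{Prop-BE}
The limit \eqref{variance} exists, and $\upsilon_\mu=\sigma/r>0$. For any norm
$\|\cdot\|$ on $\End(V)$, there is $C>0$ such that, for all $n\geq1$,
$B\in\cS\setminus\{0\}$ and $x\in\R$,
\begin{equation}\label{BE}
\Big|\PP\Big(\log\frac{\|G_nB\|}{|B|}\leq x\Big)
-\Phi\Big(\frac{x}{\upsilon_\mu\sqrt n}\Big)\Big|\leq\frac C{\sqrt n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $w$ be uniformly distributed on the unit sphere of $W$ and independent of the
walk. For non-zero $T\in\End(W)$, there is a unit vector $w_T$ with
$|T|\,|\langle w,w_T\rangle|\leq|Tw|\leq|T|$. Hence $\Delta(T)=\log(|T|/|Tw|)$ is
non-negative, and $\PP(\Delta(T)\geq t)\leq Ce^{-t}$ uniformly in $T$. Put
\[
X=\log\frac{\|G_nB\|}{|B|},\qquad
Y=\frac1r\log\frac{|\rho(G_n)\rho(B)w|}{|\rho(B)w|}.
\]
Conditioning on $w$ and using Theorem \ref{Thm-LePage}, we get
\begin{equation}\label{BE-Y}
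\sup_{x\in\R}\Big|\PP(Y\leq x)-\Phi\Big(\frac{rx}{\sigma\sqrt n}\Big)\Big|
\leq\frac C{\sqrt n}.
\end{equation}
By \eqref{comparison} and the equivalence of norms,
$r(X-Y)=\Delta(\rho(G_nB))-\Delta(\rho(B))+O(1)$. Therefore
\[
\PP\big(|X-Y|\geq t\,\big|\,G_n\big)\leq Ce^{-t}\qquad\text{for all }t\geq0 .
\]
Fix $t_0$ with $Ce^{-t_0}\leq1/2$. For all $x$, we obtain
\[
\PP(X\in[x,x+1])\leq2\,\PP(Y\in[x-t_0,x+1+t_0])\leq C/\sqrt n .
\]
If exactly one of $X$ and $Y$ is at most $x$, then $|X-Y|\geq|X-x|$. Consequently
\[
|\PP(X\leq x)-\PP(Y\leq x)|\leq C\,\EE\,e^{-|X-x|}\leq C/\sqrt n ,
\]
where the last inequality follows by cutting $\R$ into unit intervals. Together
with \eqref{BE-Y}, this gives \eqref{BE} with $\sigma/r$ in place of
$\upsilon_\mu$.

Finally, if $(w_i)$ is an orthonormal basis of $W$, then
$r\log\|G_n\|=\max_iY_n(w_i)+O(1)$. Each sequence $Y_n(w_i)^2/n$ converges in
law, and its expectation tends to that of the limit, so it is uniformly
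integrable. Hence so is $(\log\|G_n\|)^2/n$. The case $B=\Id$ of the bound just
proved then shows that the limit \eqref{variance} equals $\sigma^2/r^2$.
\end{proof}

We record two consequences. For $B\in\cS\setminus\{0\}$, a bounded interval $J$
of length $|J|$, and $t>0$,
\begin{gather}
\PP(\log\|G_nB\|\in J)\leq C(1+|J|)/\sqrt n, \label{concentration}\\
\PP\big(|G_nB|\leq t<|G_n|\,|B|\big)\leq C/\sqrt n. \label{crossing}
\end{gather}
The first holds for any norm, in particular for $|\cdot|$. For the second, note
that $|G_nB|\leq|G_n|\,|B|$, so the probability equals
$\PP(|G_nB|\leq t)-\PP(|G_n|\,|B|\leq t)$. The Gaussian terms given by \eqref{BE}
for $B$ and for $\Id$ cancel.

\subsection{Equicontinuity}

Let $f$ be a real continuous function on $\R$ with compact support, and set
\[
F_n(B)=\sqrt n\,\EE f(\log\|G_nB\|),\qquad B\in\cS\setminus\{0\}.
\]

\begin{proposition}\label{Prop-equi}
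The functions $F_n$ are uniformly bounded. For every $\ee>0$, there are
$\delta>0$ and $n_0$ such that $|F_n(B')-F_n(B)|\leq\ee$ whenever $n\geq n_0$ and
$B,B'\in\cS\setminus\{0\}$ satisfy $|B'-B|\leq\delta|B|$.
\end{proposition}

The obstacle is that $|G_nB|$ may be much smaller than $|G_n|\,|B|$. The next
lemma shows that this is rare, even at the scale $n^{-1/2}$. Fix $K>0$ such that
$f(\log\|A\|)=0$ unless $e^{-K}\leq|A|\leq e^K$, and consider the event
\[
\cE_n(B)=\{e^{-K}\leq|G_nB|\leq e^K\}.
\]
Constants may now depend on $K$.

\begin{lemma}\label{Lem-cancel}
Let $\eta_n(R)=\sup_{B\in\cS\setminus\{0\}}\sqrt n\;
\PP\big(\cE_n(B)\cap\{|G_n|\,|B|>R\}\big)$. Then
\[
\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \eta_n(R)=0 .
\]
\end{lemma}

\begin{proof}
Put $\ell(g)=\log\max\{|g|,|g^{-1}|\}$, so that
$\big|\log|gA|-\log|A|\big|\leq\ell(g)$ for $A\neq0$. Fix $j\geq1$ and $T>0$, and
let $R=e^{K+2T}$. For $n>j$, write $G_n=gG_{n-j}$, where $g$ is independent of
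$G_{n-j}$ and distributed as $G_j$. We split the event in the definition of
$\eta_n(R)$ into two parts.

On the part where $\ell(g)\leq T$, we have
\[
|G_{n-j}B|\leq e^{K+T}<|G_{n-j}|\,|B| .
\]
By \eqref{crossing}, these inequalities hold with probability at most
$C/\sqrt{n-j}$. Given $G_{n-j}$, the event $\cE_n(B)$ has probability at most
$C/\sqrt j$, by \eqref{concentration} applied to the matrix $G_{n-j}B$. So this
part has probability at most $C/\sqrt{j(n-j)}$.

On the part where $\ell(g)>T$, we use that
$\big|\log|G_{n-j}B|\big|\leq K+\ell(g)$. Given $g$, this has probability at most
$C(1+\ell(g))/\sqrt{n-j}$, again by \eqref{concentration}.

Adding the two bounds, we find, with $C$ independent of $j$ and $T$,
\[
\limsup_{n\to\infty}\eta_n(e^{K+2T})\leq\frac C{\sqrt j}
+C\,\EE\big[(1+\ell(G_j))\ind_{\{\ell(G_j)>T\}}\big].
\]
As $\ell(G_j)$ is integrable, it suffices to let $T\to\infty$ and then
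$j\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-equi}]
Boundedness follows from \eqref{concentration}. The function
$\varphi(A)=f(\log\|A\|)$, with $\varphi(0)=0$, is continuous and compactly
supported on $\End(V)$. Let $\omega$ be its modulus of continuity for $|\cdot|$.
If $\delta\leq1/2$ and $|B'-B|\leq\delta|B|$, then
$|B'-B|\leq2\delta\min\{|B|,|B'|\}$. Hence, for any $R>0$,
\[
|\varphi(G_nB')-\varphi(G_nB)|\leq\sum_{A\in\{B,B'\}}\ind_{\cE_n(A)}
\Big(\omega(2\delta R)+2\|f\|_\infty\ind_{\{|G_n||A|>R\}}\Big).
\]
Taking expectations and using \eqref{concentration}, we get
\[
|F_n(B')-F_n(B)|\leq C\omega(2\delta R)+4\|f\|_\infty\,\eta_n(R).
\]
We choose $R$ and $n_0$ by Lemma \ref{Lem-cancel}, and then $\delta$ small.
\end{proof}

\section{Local limit theorems for the norm}\label{Sec-LLT}

\subsection{Invariance under dilations}

\begin{proposition}\label{Prop-dilation}
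For every $s>0$, we have $F_n(sB)-F_n(B)\to0$ as $n\to\infty$, uniformly in
$B\in\cS\setminus\{0\}$.
\end{proposition}

\begin{proof}
Put $D_n(B)=F_n(sB)-F_n(B)$ and
\[
m=\limsup_{n\to\infty}\ \sup_{B\in\cS\setminus\{0\}}D_n(B),
\]
which is finite. Since $f$ may be replaced by $-f$, it is enough to show that
$m\leq0$. Choose $n_k\to\infty$ and $B_k\in\cS\setminus\{0\}$ such that
$D_{n_k}(B_k)\to m$ and $B_k/|B_k|$ converges to some $B_\infty\neq0$.

Let $\ee>0$. By Proposition \ref{Prop-equi}, there is $\delta>0$ such that, for
all large $n$,
\begin{equation}\label{equi-D}
|D_n(B')-D_n(B)|\leq\ee\qquad\text{whenever }|B'-B|\leq\delta|B| .
\end{equation}
We claim that, for all $j\geq0$ and $a\in\Gamma_j$,
\begin{equation}\label{maximum}
\liminf_{k\to\infty}D_{n_k-j}(aB_k)\geq m-\ee .
\end{equation}
Indeed, the event $\{|G_ja^{-1}-\Id|<\delta\}$ has probability $p>0$, and on it
$|G_jB_k-aB_k|\leq\delta|aB_k|$. Conditioning on the first $j$ steps and using
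\eqref{equi-D}, we get, for large $k$,
\begin{align*}
\sqrt{1-j/n_k}\;D_{n_k}(B_k)&=\EE\,D_{n_k-j}(G_jB_k)\\
&\leq p\,\big(D_{n_k-j}(aB_k)+\ee\big)+(1-p)\sup_BD_{n_k-j}(B).
\end{align*}
The left-hand side tends to $m$, and the upper limit of the supremum is at most
$m$. The claim follows.

Now let $N\geq1$, and let $a_0,\ldots,a_{N-1}\in\Gamma_j$ be given by Proposition
\ref{Prop-words} for the matrix $B_\infty$. The inequalities there are strict and
homogeneous in the matrix, so they also hold for $B_k$ when $k$ is large. By
\eqref{equi-D} and \eqref{maximum},
\[
\liminf_{k\to\infty}D_{n_k-j}(s^ia_0B_k)\geq m-2\ee\qquad\text{for }0\leq i<N .
\]
The sum of these $N$ terms telescopes to
$F_{n_k-j}(s^Na_0B_k)-F_{n_k-j}(a_0B_k)$. Thus
\[
N(m-2\ee)\leq2\sup_{n,B}|F_n(B)| .
\]
As $N$ and $\ee$ are arbitrary, $m\leq0$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-main}}

We establish a uniform version of the theorem.

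\begin{theorem}\label{Thm-general}
Under the hypotheses of Theorem \ref{Thm-main}, let $f$ be a continuous function
on $\R$ with compact support, or the indicator function of a bounded interval.
Then
\[
\sup_{x\in\R}\Big|\upsilon_\mu\sqrt{2\pi n}\;
\EE f\big(\log\|G_n\|-n\lambda_\mu-x\big)
-e^{-x^2/(2n\upsilon_\mu^2)}\int_\R f(y)\,dy\Big|
\xrightarrow[n\to\infty]{}0 .
\]
\end{theorem}

\begin{proof}
Recall that we may assume $\lambda_\mu=0$. Let $(x_n)$ be any real sequence, and
define measures on $\R$ by
\[
\nu_n=\upsilon_\mu\sqrt{2\pi n}\;\PP\big(\log\|G_n\|-x_n\in\cdot\,\big).
\]
By \eqref{concentration}, they are uniformly bounded on compact sets. Hence every
subsequence has a further subsequence along which $\nu_n$ converges vaguely to a
Radon measure $\nu$, and $e^{-x_n^2/(2n\upsilon_\mu^2)}$ converges to a number
$\theta$. It suffices to prove that $\nu$ is $\theta$ times the Lebesgue measure.
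This also covers indicator functions of intervals, since $\nu$ then has no atoms.

For a real continuous $f$ with compact support and $t\in\R$, we have
\[
\int_\R f(y+t)\,\nu_n(dy)=\upsilon_\mu\sqrt{2\pi}\,F_n(e^{t}e^{-x_n}\Id).
\]
By Proposition \ref{Prop-dilation}, the limit does not depend on $t$. So $\nu$ is
invariant under translations, and equals $c$ times the Lebesgue measure for some
$c\geq0$.

To find $c$, apply \eqref{BE} with $B=\Id$. For $T>0$, it gives
\[
\Big|\nu_n\big((0,T]\big)-\int_0^Te^{-(x_n+y)^2/(2n\upsilon_\mu^2)}\,dy\Big|\leq C,
\]
with $C$ independent of $n$ and $T$. The function $z\mapsto e^{-z^2/2}$ is
Lipschitz, so the integral tends to $\theta T$ along our subsequence. Hence
$|c-\theta|\,T\leq C$ for all $T>0$, and $c=\theta$.
\end{proof}

Theorem \ref{Thm-main} is the case $f=\ind_{[a,b]}$ and $x=0$. \qed

\end{document}
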